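\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\title{A short proof that the square of a subcubic planar graph without 5-cycles is 7-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The square $G^2$ of a graph $G$ is obtained by joining all pairs of vertices at distance $2$. It is not known whether $G^2$ is 7-choosable for every subcubic planar graph $G$. Kim, Lian, Nakamoto and Ozeki proved that it is when $G$ has no 5-cycle, by a long case analysis that includes computer calculations. We give a short, self-contained proof of their theorem that needs no computer. The main observation is that, in a minimal counterexample, the colors around a triangle, or around a 4-face next to a 6-face, satisfy a fixed linear equation. Coloring greedily along a neighboring face then violates the equation.
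\end{abstract}

\section{Introduction}

The \emph{square} $G^2$ of a graph $G$ is the graph on $V(G)$ in which two vertices are adjacent when their distance in $G$ is $1$ or $2$. A graph is \emph{subcubic} if its maximum degree $\Delta$ is at most $3$. Much of the work on the chromatic number $\chi(G^2)$ goes back to a conjecture of Wegner.

\begin{conjecture}[\cite{Wegner}]
If $G$ is planar, then $\chi(G^2)\le 7$ for $\Delta=3$, $\chi(G^2)\le\Delta+5$ for $4\le\Delta\le7$, and $\chi(G^2)\le\lfloor 3\Delta/2\rfloor+1$ for $\Delta\ge8$.
\end{conjecture}

The case $\Delta=3$ was settled by Thomassen \cite{Thomassen} and, independently, by Hartke, Jahanbekam and Thomas \cite{Hartke}. Cranston \cite{Cranston} surveys the subject.

Given a list $L(v)$ of colors for each vertex $v$, an \emph{$L$-coloring} is a proper coloring in which every vertex takes a color from its own list. A graph is \emph{$k$-choosable} if it has an $L$-coloring for all lists of size $k$, and $\chi_\ell$ denotes the least such $k$. The list version of the subcubic case is open.

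\begin{question}[\cite{CK,Havet}]
Does every subcubic planar graph $G$ satisfy $\chi_\ell(G^2)\le7$?
\end{question}

Cranston and Kim \cite{CK} gave a positive answer for girth at least $7$, and Kim and Lian \cite{KL} for girth at least $6$. Jin, Kang and Kim \cite{JKK} allowed triangles. Finally, Kim, Lian, Nakamoto and Ozeki \cite{KLNO} allowed 4-cycles as well.

\begin{theorem}[\cite{KLNO}]\label{main}
Every subcubic planar graph $G$ without 5-cycles satisfies $\chi_\ell(G^2)\le7$.
\end{theorem}

\begin{corollary}[\cite{KLNO}]
The square of every subcubic bipartite planar graph is 7-choosable.
\end{corollary}

In this paper we give a simpler proof of Theorem \ref{main}. The proof in \cite{KLNO}, the only earlier one we know, excludes ten main configurations and several auxiliary ones. Most of them split into subcases according to which of their vertices are adjacent or have common neighbors, and two rely on polynomial coefficients computed with Mathematica. We need four statements about faces. The longer configurations are handled by greedy coloring, where extra adjacencies can only help. The few adjacencies that do matter are excluded by working inside a minimal side of a small edge cut, which is a standard device.

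No result of the papers above is assumed, but we owe several things to them. The charges are those of \cite{KL,JKK,KLNO}. Lemma \ref{cubic} is in \cite{KLNO}, and our proof of it condenses a recoloring argument from \cite{KL}. Lemma \ref{disjoint} and its argument for two 4-faces are from \cite{KLNO}. Lemmas \ref{three}--\ref{seven} overlap with configurations of \cite{JKK,KLNO}, although our proofs are different. Linear constraints on non-colorable list assignments were studied by Dvo\v{r}\'ak \cite{Dvorak}, who derives them from the graph polynomial; ours are proved directly. Besides Hall's theorem and Euler's formula, we use only the textbook facts on connectivity stated in Section \ref{sec-summary}.

Section \ref{sec-prelim} sets up the coloring tools. Section \ref{sec-summary} states the structural lemmas, Section \ref{sec-discharging} deduces Theorem \ref{main} from them, and Section \ref{sec-proofs} proves them.

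\section{Preliminary}\label{sec-prelim}

Throughout, $G$ is a counterexample to Theorem \ref{main} with $|V(G)|+|E(G)|$ minimum, and $L$ is an assignment of lists of size $7$ for which $G^2$ has no $L$-coloring. Clearly $G$ is connected. We say that $u$ \emph{sees} $v$ if $uv\in E(G^2)$. A \emph{coloring} of an induced subgraph of $G^2$ always means an $L$-coloring. For such a coloring $\phi$ and an uncolored vertex $v$, the set $L_\phi(v)$ of \emph{available} colors consists of the colors of $L(v)$ not used on a vertex that $v$ sees. We use four simple facts.

\begin{enumerate}[(P1)]
\item \emph{If $K\subseteq V(G)$ contains both ends of an edge $e$, then $G^2-K$ has a coloring.} Indeed, $G^2-K$ is a subgraph of $(G-e)^2$.

\item \emph{An uncolored vertex that sees $j$ uncolored vertices has at least $j-2$ available colors, and at least $j-1$ if it lies on a cycle of length at most $4$.} Indeed, it sees at most $9$ vertices in all, and at most $8$ in the second case.

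\item \emph{Two vertices at distance exactly $3$ in an induced subgraph of $G$ do not see each other.} A common neighbor would close a 5-cycle.

\item \emph{Let $y,y'$ be uncolored vertices that have available colors and do not see each other. If $C$ is a set of fewer than $|L_\phi(y)|+|L_\phi(y')|$ colors, then $y$ and $y'$ can be colored using at most one color of $C$.} Either they have a common available color, or one of them has an available color outside $C$.
\end{enumerate}

We regard the colors as linearly independent vectors, so that they can be added, and we write $\sum C$ for the sum of a set $C$ of colors. Let $K\subseteq V(G)$. For an integer function $w$ on $V(G)\setminus K$ and a coloring $\phi$ of $G^2-K$, put
\[
w\cdot\phi=\sum_{x\notin K}w(x)\phi(x).
\]
We call $w$ \emph{$K$-invariant} if $w\cdot\phi$ is the same for all colorings $\phi$ of $G^2-K$.

For $v\in K$, let $w_v(x)=1$ if $x$ sees $v$, and $w_v(x)=0$ otherwise. Suppose that $v$ sees at most $d$ vertices outside $K$ and that $|L_\phi(v)|=7-d$. Then it sees exactly $d$ such vertices, and they carry distinct colors of $L(v)$. Hence
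\begin{equation}\label{tight}
w_v\cdot\phi=\sum L(v)-\sum L_\phi(v).
\end{equation}

Given a sequence $y_1,\dots,y_h$ of distinct vertices outside $K$, the \emph{score} of $y_i$ is the number of vertices of $K\cup\{y_{i+1},\dots,y_h\}$ that it sees, plus $1$ if $y_i$ lies on a cycle of length at most $4$.

\begin{lemma}\label{switch}
Let $K$ contain both ends of an edge, and let $w$ be $K$-invariant. Suppose that every term of a sequence $y_1,\dots,y_h$ has score at least $3$, and that every term with $w(y_i)\ne0$ has score at least $4$. Then $w(y_i)=0$ for all $i$.
\end{lemma}

\begin{proof}
Otherwise let $y_j$ be the last term with $w(y_j)\neq0$. By (P1), color all vertices outside $K\cup\{y_1,\dots,y_h\}$. By (P2), we can continue greedily along the sequence, and $y_j$ has at least two available colors when its turn comes. Complete the coloring once with each of two such colors. The two resulting values of $w\cdot\phi$ differ, a contradiction.
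\end{proof}

\section{Summary of reducible configurations}\label{sec-summary}

All lemmas of this section are proved in Section \ref{proof-section}.

\begin{lemma}\label{cubic}
$G$ is cubic, and no two of its triangles share an edge.
\end{lemma}

In particular, $|V(G)|\ge6$. For a vertex set $Y$, let $\delta(Y)$ be the set of edges with exactly one end in $Y$. Call a proper subset $X$ of $V(G)$ \emph{admissible} if $|X|\ge4$, $|\delta(X)|\le3$ and $G-X$ is connected. The complement of a single vertex is admissible. Fix an inclusion-minimal admissible set $X$, and let $G^*$ be the planar graph obtained by contracting $G-X$ to one vertex $z$.

\begin{lemma}\label{cuts}
$G^*$ is a simple 3-connected cubic graph. Every nonempty proper subset $Y$ of $X$ with $|\delta(Y)|\le3$ is a single vertex or the vertex set of a triangle.
\end{lemma}

Fix a plane embedding of $G^*$. From now on, faces are faces of $G^*$, and $d(f)$ is the length of the face $f$. Recall that in a 3-connected cubic plane graph every face is bounded by an induced cycle, and two faces with a common vertex meet in exactly one edge (see \cite{MT}). Two such faces are \emph{adjacent}.

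The three faces at $z$ are \emph{special} and the others are \emph{ordinary}. An ordinary face is bounded by a cycle of $G$, so its length is not $5$. A \emph{small} face is an ordinary face of length $3$ or $4$. Let $\nu(f)$ be the number of small faces adjacent to $f$.

\begin{lemma}\label{disjoint}
The small faces are pairwise vertex-disjoint.
\end{lemma}

\begin{lemma}\label{three}
If an ordinary face $f$ is adjacent to a small 3-face, then $\nu(f)\le d(f)-6$.
\end{lemma}

\begin{lemma}\label{foursix}
If an ordinary face $f$, a small 4-face and an ordinary 6-face are the three faces at some vertex, then $\nu(f)\le d(f)-6$.
\end{lemma}

\begin{lemma}\label{seven}
An ordinary 7-face is adjacent to at most two small 4-faces.
\end{lemma}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[v/.style={circle,fill=black,inner sep=1.4pt},font=\small]
\node[v,label=below:$a$] (a) at (0,0) {};
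\node[v,label=above:$b$] (b) at (0,1.2) {};
\node[v,label=left:$s$] (s) at (-1.2,0) {};
\node[v,label=above:$t$] (t) at (-1.2,1.2) {};
\node[v,label=below right:$p$] (p) at (1,-0.6) {};
\node[v,label=right:$m$] (m) at (2,0) {};
\node[v,label=right:$n$] (n) at (2,1.2) {};
\node[v,label=above:$q$] (q) at (1,1.8) {};
\node[v,label=left:$x_1$] (x) at (-1.7,-1.1) {};
\node[v,label=right:$x_r$] (y) at (1,-1.7) {};
\draw (a)--(b)--(t)--(s)--(a)--(p)--(m)--(n)--(q)--(b);
\draw (s)--(x) (p)--(y);
\draw[dashed] (x) to[bend right=35] (y);
\node at (-0.6,0.6) {$f_1$};
\node at (1,0.6) {$f_2$};
\node at (-0.3,-1.1) {$f$};
\end{tikzpicture}
\hspace{2cm}
\begin{tikzpicture}[v/.style={circle,fill=black,inner sep=1.4pt},font=\small]
\foreach \i in {1,...,7}{
  \node[v] (v\i) at ({90+\i*360/7}:1.25) {};
  \node at ({90+\i*360/7}:0.9) {$v_{\i}$};}
\foreach \i in {1,...,6}{
  \node[v] (u\i) at ({90+\i*360/7}:2.1) {};
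  \node at ({90+\i*360/7}:2.45) {$u_{\i}$};
  \draw (v\i)--(u\i);}
\draw (v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v7)--(v1);
\draw (u1)--(u2) (u3)--(u4) (u5)--(u6);
\end{tikzpicture}
\caption{The configurations of Lemma \ref{foursix} (left) and Lemma \ref{seven} (right).}\label{fig}
\end{figure}

\section{Proof of Theorem \ref{main}}\label{sec-discharging}

Give each face $f$ the charge $\omega(f)=d(f)-6$. Since $G^*$ is connected and cubic, Euler's formula shows that the total charge is $-12$. We move charge as follows.

\begin{enumerate}[(R1)]
\item A small 3-face takes $1$ from each adjacent face.
\item A small 4-face that is adjacent to an ordinary 6-face selects one such 6-face. It takes $1$ from the third face at each end of their common edge.
\item Every other small 4-face takes $\frac12$ from each adjacent face.
\end{enumerate}

Let $\omega'(f)$ be the final charge of a face $f$, and put $k=d(f)$.

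\medskip\noindent
(1) \emph{$f$ is small.} It gives nothing, by Lemma \ref{disjoint}, and it receives $6-k$. So $\omega'(f)=0$.

\medskip\noindent
(2) \emph{$f$ is ordinary and $k\ge6$.} If $f$ gives charge by (R1) or (R2), then $\nu(f)\le k-6$ by Lemma \ref{three} or \ref{foursix}, and $f$ gives at most $\nu(f)$ in all. Otherwise only (R3) applies. Then $f$ gives nothing if $k=6$, at most $1$ if $k=7$ (Lemma \ref{seven}), and at most $k/4\le k-6$ if $k\ge8$ (Lemma \ref{disjoint}). In every case $\omega'(f)\ge0$.

\medskip\noindent
(3) \emph{$f$ is special.} The small faces are disjoint and avoid $z$, so $\nu(f)\le\lfloor (k-1)/2\rfloor$. Hence $\omega'(f)\ge-4$ if $k=3$, and $\omega'(f)\ge-3$ if $k\ge4$.

\medskip
The three special faces are not all triangles, since $G^*$ has at least five vertices and so is not $K_4$. The total charge is therefore at least $-11$, a contradiction. \qed

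\section{Proofs of reducible configurations}\label{sec-proofs}\label{proof-section}

\subsection{Basic configurations}

\begin{lemma}\label{triangle}
If $K=\{v_1,v_2,v_3\}$ induces a triangle of $G$, then each $v_i$ sees exactly five vertices outside $K$, and $w_{v_1}-w_{v_3}$ is $K$-invariant.
\end{lemma}

\begin{proof}
Each $v_i$ sees at most five vertices outside $K$. Colorings $\phi$ of $G^2-K$ exist by (P1), and none extends to $K$. So for each of them the three sets $L_\phi(v_i)$ are the same set of two colors. Both claims follow from \eqref{tight} and the sentence before it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cubic}]
An end of an edge shared by two triangles would see at most three vertices outside either triangle, contrary to Lemma \ref{triangle}.

Suppose that $v$ has degree at most $2$. Then $v$ sees at most six vertices, so $G^2-v$ has no coloring. By minimality, $G^2-v\ne(G-v)^2$. Thus $v$ has two neighbors $x,y$, which are nonadjacent and have no other common neighbor. The square of the smaller subcubic planar graph $G-v+xy$ contains $G^2-v$, so $G-v+xy$ must have a 5-cycle. Hence $G$ has a 6-cycle $v\,x\,x'\,u\,y'\,y$.

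Let $K=\{v,x,y\}$. Each of $x,y$ sees at most six vertices outside $K$. Since $G^2-v$ has no coloring, every coloring of $G^2-K$ leaves exactly one color available at $x$, and the same single color at $y$. By \eqref{tight}, $w=w_x-w_y$ is $K$-invariant. By (P3), $x'$ does not see $y$, and $y'$ does not see $x$. So $w(x')=1$, $w(u)=0$ and $w(y')=-1$.

Take a coloring $\phi$ of $G^2-K$ and uncolor $x',u,y'$. Each of them sees four uncolored vertices, so by (P2) we can pick for it an available \emph{new} color different from its old one. Draw an arrow from one of these three vertices to another if the new color of the first is the old color of the second. The walk along arrows from $x'$ either stops, giving a path, or runs into a cycle of length at least $2$. Use the new colors on this path or cycle, and the old colors elsewhere. This is a coloring of $G^2-K$ in which $x'$ or $y'$ has changed. So $\phi(x')-\phi(y')$ has changed, and with it $w\cdot\phi$, a contradiction.
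\end{proof}

\begin{proof}[Proof of Lemma \ref{cuts}]
Suppose that $|\delta(X)|\le2$. Removing from $X$ a vertex with a neighbor outside $X$ gives a smaller admissible set, unless $|X|=4$. But if $|X|=4$, then $X$ spans at least five edges, contrary to Lemma \ref{cubic}. So $|\delta(X)|=3$, and $G^*$ is cubic.

Let $Y\subsetneq X$ be nonempty with $|\delta(Y)|\le3$, and suppose that $|Y|\ge4$. Let $Y'$ be the complement of the component of $G-Y$ that contains $G-X$. Then $Y\subseteq Y'\subseteq X$ and $\delta(Y')\subseteq\delta(Y)$, so $Y'$ is admissible. Hence $Y'=X$ and $\delta(Y)=\delta(X)$. Now no edge leaves $X\setminus Y$, although $G$ is connected. Therefore $|Y|\le3$. As $G$ is cubic, $Y$ is a vertex or a triangle, and $|\delta(Y)|=3$.

Every edge cut of $G^*$ has a side contained in $X$, so $G^*$ is 3-edge-connected. A 3-edge-connected cubic multigraph on at least four vertices is simple and 3-connected.
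\end{proof}

Let $D$ be a cycle of $G^*$, and let $\Omega$ be one of the two open regions it bounds. A \emph{leg} of $\Omega$ is a vertex of $D$ whose third edge enters $\Omega$. Since $G^*$ is 3-edge-connected, a region with at most two legs contains no vertex. Thus:
\begin{equation}\label{legs}
\text{a region with at most two legs is a face, or has two legs joined by a chord.}
\end{equation}
In particular, every triangle of $G^*$ bounds a face.

\begin{lemma}\label{induced}
Let $H$ be a union of ordinary faces that forms a closed disc with all its vertices on the boundary. Suppose that the region outside $H$ has at most seven legs, and that no edge in this region joins two consecutive legs. Then $H$ is an induced subgraph of $G$.
\end{lemma}

\begin{proof}
A chord splits the outside region into two regions, one of which has at most two legs. If that region has no leg, the chord joins consecutive legs. Otherwise, by \eqref{legs}, it has two legs joined by a chord, and these are consecutive.
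\end{proof}

When we apply Lemma \ref{induced}, an outside edge between consecutive legs would be parallel to an edge of $H$, or would form a triangle sharing one edge with a 4-face of $H$ and hence a 5-cycle. The only further possibility occurs in Section \ref{sec-seven}, and is treated there.

\begin{proof}[Proof of Lemma \ref{disjoint}]
Two small 3-faces are not adjacent, by Lemma \ref{cubic}. A small 3-face adjacent to a small 4-face gives a 5-cycle. So suppose that $abts$ and $abqp$ are small faces. Their union $H$ is induced by Lemma \ref{induced}. By (P3), $p$ does not see $t$, and $q$ does not see $s$.

Color $G^2-V(H)$. Each of $a,b$ sees at most two colored vertices, so it has at least five available colors. Each of $p,q,s,t$ has at least three, by (P2). By (P4), we can color $p$ and $t$ so that $a$ keeps at least four available colors. Then $q,s,b,a$ can be colored greedily in this order, a contradiction.
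\end{proof}

\subsection{Special configurations}

This subsection contains two list coloring lemmas that do not involve $G$. Let $J_1$ be the complete graph on $\{a,b,p,q,s,t\}$ minus the edges $pq$, $pt$ and $qs$. Let $J_2$ be obtained from $J_1$ by adding vertices $m,n$ and edges $mn$, $mp$, $mq$, $np$, $nq$, $ma$, $nb$. In Figure \ref{fig} (left), $J_2$ is the square of $f_1\cup f_2$.

\begin{lemma}\label{J1}
Give the vertices $a,b,p,q,s,t$ of $J_1$ nonempty lists $A,B,P,Q,S,T$, respectively, where $|A|,|B|\ge4$, $|A\cup B|\ge5$ and $|S|,|T|\ge3$. Put $U=P\cup Q\cup S\cup T$. If $J_1$ cannot be colored from these lists, then
\begin{enumerate}[(a)]
\item $P\cap Q=P\cap T=Q\cap S=\emptyset$, and
\item either $|A\cup B\cup U|=5$, or $|U|=4$ and $U\in\{A,B\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, we can color the path $pstq$ with at most three colors. Give $p,q$ a common color if possible, and otherwise do so for $p,t$ or for $q,s$; then finish the path greedily. The colors left for $a$ and for $b$ form two nonempty sets whose union has size at least $2$. So the coloring extends, which proves (a).

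The lists have no system of distinct representatives. By Hall's theorem, there is a set $I$ of vertices whose lists contain fewer than $|I|$ colors in total. By (a), $I$ is not contained in $\{p,q,s,t\}$. So it contains $a$ or $b$, and $|I|\ge5$. If $|I|=6$, then $|A\cup B\cup U|=5$. If $|I|=5$, then $I$ omits $a$ or $b$, so $A\cup U$ or $B\cup U$ has only four colors. Since $|U|\ge|P|+|T|\ge4$, this gives the second alternative in (b).
\end{proof}

\begin{lemma}\label{J2}
Let $M$ assign lists of size $5$ to $a,b$, of size $3$ to $p,q,s,t$, and of size $2$ to $m,n$. If $J_2$ has no $M$-coloring, then
\begin{equation}\label{identity}
\sum M(a)+\sum M(n)=\sum M(b)+\sum M(m).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Case 1:} $M(m)=M(n)=\{\alpha,\beta\}$.

We must show that $M(a)=M(b)$. If not, delete $\alpha$ and $\beta$ from the lists of $p$ and $q$. The lists of $a$ and $b$ have size $5$ and their union has size at least $6$, so $J_1$ can be colored by Lemma \ref{J1}(b). If $a$ gets $\alpha$ or $b$ gets $\beta$, color $m,n$ with $\beta,\alpha$. Otherwise color them with $\alpha,\beta$. This is an $M$-coloring of $J_2$, a contradiction.

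\medskip\noindent
\textbf{Case 2:} $M(m)\ne M(n)$.

A \emph{choice} is a pair $(i,j)\in M(m)\times M(n)$ with $i\neq j$. There are at least three choices, and no two of them use the same two colors. Coloring $m,n$ with a choice $(i,j)$ leaves on $J_1$ the lists
\begin{gather*}
A=M(a)\setminus\{i\},\qquad B=M(b)\setminus\{j\},\qquad S=M(s),\qquad T=M(t),\\
P=M(p)\setminus\{i,j\},\qquad Q=M(q)\setminus\{i,j\}.
\end{gather*}
Call the choice \emph{good} if $|A\cup B|\ge5$, so that Lemma \ref{J1} applies. If it is not good, then $A=B$ has four colors, $M(a)=A\cup\{i\}$ and $M(b)=A\cup\{j\}$. This determines $(i,j)$, so all choices but at most one are good. Put
\[
Z=\big(M(p)\cap M(q)\big)\cup\big(M(p)\cap T\big)\cup\big(M(q)\cap S\big).
\]
By Lemma \ref{J1}(a), every good choice uses every color of $Z$. We claim that
\begin{equation}\label{five}
|A\cup B\cup U|=5\quad\text{for every good choice.}
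\end{equation}
Otherwise Lemma \ref{J1} gives $|U|=4$ and $|P|=|Q|=1$ for some good choice $(i,j)$. Then $i,j\in Z$, so a second good choice uses the same two colors, which is impossible.

Suppose that $Z=\emptyset$, and take any good choice $(i,j)$. Since $|U|\le5$ and $P\cap T=Q\cap S=\emptyset$, we have $|P|,|Q|\le2$. As $M(p)$ and $M(q)$ are disjoint, each contains exactly one of $i,j$. So $|P|=|Q|=2$ and $U=P\cup T=Q\cup S$. It follows that $S=P\cup\{\xi\}$ and $T=Q\cup\{\xi\}$ for some color $\xi$. Since $Z=\emptyset$, this color is in neither $M(p)$ nor $M(q)$. Hence
\[
\{i,j\}=(M(p)\setminus S)\cup(M(q)\setminus T).
\]
The right side does not depend on the choice, so again two good choices use the same two colors, a contradiction.

Thus there is a color $\gamma\in Z$. Since $M(m)\ne M(n)$, some choice $(\alpha,\beta)$ avoids $\gamma$. It is not good, so $M(a)=W\cup\{\alpha\}$ and $M(b)=W\cup\{\beta\}$ for a set $W$ of four colors other than $\alpha,\beta$. Every other choice is good and uses $\gamma$.

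Write $M(m)=\{\alpha,\alpha'\}$ and $M(n)=\{\beta,\beta'\}$. If $\beta'=\alpha$, then the good choice $(\alpha',\alpha)$ has $B=M(b)$ and $\alpha\in A\setminus B$, contrary to \eqref{five}. So $(\alpha,\beta')$ is a choice, and $\beta'=\gamma$. Symmetrically, $\alpha'=\gamma$. Both sides of \eqref{identity} now equal $\alpha+\beta+\gamma+\sum W$.
\end{proof}

\subsection{Faces adjacent to a 3-face}

\begin{proof}[Proof of Lemma \ref{three}]
Let the 3-face be $v_1v_2v_3$, and let $f=v_1x_1\cdots x_rv_2$ have length $k=r+2$. By Lemma \ref{disjoint}, $k\ge6$. Suppose that $\nu(f)\ge k-5$.

Call $x_i$ \emph{plain} if it lies on no small face. At least $k-6$ small faces meet the path $x_1\cdots x_r$, in disjoint edges, so at most $10-k$ of its vertices are plain. After reversing the path if necessary, we may assume that
\begin{center}
no two consecutive vertices of $x_4,\dots,x_r$ are both plain.
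\end{center}
This is automatic if $k=6$ or $k\ge9$. If $k=7$, one of $x_2,x_4$ is not plain. If $k=8$, one of the two triples $x_1,x_2,x_3$ and $x_4,x_5,x_6$ has at most one plain vertex.

Let $K=\{v_1,v_2,v_3\}$ and $w=w_{v_1}-w_{v_3}$, which is $K$-invariant by Lemma \ref{triangle}. We have $w(x_1)=w(x_r)=0$. The path $x_2x_1v_1v_3$ is induced, because $f$ has no chord, no two triangles share an edge, and there is no 5-cycle. So $w(x_2)=1$ by (P3).

Start with the sequence
\[
x_2,\ x_3,\ \dots,\ x_{r-1},\ x_1,\ x_r.
\]
If $x_i$ is plain and $4\le i\le r-1$, then $x_{i+1}$ lies on a small face, which meets $f$ in an edge $x_{i+1}x_{i+2}$ with $i+2\le r$. For each such $i$, insert the neighbor of $x_{i+1}$ outside $f$ directly after $x_i$. The inserted vertices lie on distinct small faces, so they are distinct and not in $K$. With $x_{r+1}=v_2$, the scores are bounded as follows.
\begin{itemize}
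\item $x_2$ sees $v_1,x_1,x_3,x_4$.
\item $x_3$ sees $x_1,x_4,x_5$.
\item For $4\le i\le r-1$, the vertex $x_i$ sees $x_{i+1},x_{i+2}$. It also lies on a small face or sees the vertex inserted after it.
\item A vertex inserted after $x_i$ lies on a small face and sees $x_{i+1},x_{i+2}$.
\item $x_1$ and $x_r$ see $v_1,v_2,v_3$.
\end{itemize}
So every score is at least $3$, and $x_2$ has score at least $4$. Any other term with $w\ne0$ falls under one of the three middle items and sees $v_1$ or $v_3$. These two vertices were not counted there, so its score is at least $4$. Lemma \ref{switch} now gives $w(x_2)=0$, a contradiction.
\end{proof}

\subsection{A 4-face adjacent to a 6-face}

\begin{proof}[Proof of Lemma \ref{foursix}]
Let the 4-face be $f_1=abts$, let the 6-face be $f_2=abqnmp$, and let $f=pasx_1\cdots x_r$, as in Figure \ref{fig}. By Lemma \ref{disjoint}, $k=d(f)=r+3\ge6$. Put $K=V(f_1)\cup V(f_2)$. Since $f$ meets each of $f_1,f_2$ in one edge, no $x_i$ lies in $K$. Below, a vertex of $G-X$ is read as $z$ when we regard a path of $G$ as a path of $G^*$.

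\medskip\noindent
\textbf{Step 1:} \emph{$K$ induces $J_2$ in $G^2$.}

By Lemma \ref{induced}, $f_1\cup f_2$ is induced. By (P3), it remains to consider the two pairs $s,n$ and $t,m$ at distance $4$. By symmetry, suppose that $s$ and $n$ have a common neighbor $u\notin K$. The path $sun$ splits the region outside $f_1\cup f_2$ into two regions, and the third edge at $u$ enters only one of them. The legs of the other are $p,m$ or $t,q$. By \eqref{legs}, they are joined by a chord, a contradiction.

\medskip\noindent
\textbf{Step 2:} \emph{$w=w_a+w_n-w_b-w_m$ is $K$-invariant, and $m$ lies on no small face.}

Let $\phi$ be any coloring of $G^2-K$. Outside $K$, each of $a,b$ sees at most two vertices, and each of $m,n$ at most five. Each of $p,q,s,t$ has at least three available colors, by (P2). So we can select sublists of $L_\phi$ of the sizes in Lemma \ref{J2}, and every such selection satisfies \eqref{identity}.

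If one of $a,b,m,n$ had more available colors than needed, changing its sublist alone would destroy \eqref{identity}. Hence these vertices have exactly $5,5,2,2$ available colors, and \eqref{identity} holds for $L_\phi$. By \eqref{tight}, $w\cdot\phi$ does not depend on $\phi$. Moreover, $m$ sees five vertices outside $K$ and four in $K$, so it is on no cycle of length at most $4$.

\medskip\noindent
\textbf{Step 3:} \emph{$w(x_1)\ne0$.}

As $x_1$ sees $a$, it suffices to show that it sees neither $b$ nor $m$. An edge from $x_1$ to $t$, $q$ or $m$ would close a 5-cycle. In particular, $x_1$ does not see $b$.

Suppose that $x_1$ and $m$ have a common neighbor $u$. Then $u\ne p$ because $f$ has no chord, and $u\neq n$ by Step 1. So $sapmux_1$ is a cycle of $G^*$. Let $\Omega$ be its region containing $f$, and let $Y$ be the set of vertices in $\Omega$. The faces $f_1,f_2$ lie in the other region, and they contain the third edges at $s,a,m$. Thus only $p,u,x_1$ can be legs of $\Omega$.

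The vertices $x_2,\dots,x_r$ lie in $Y\cup\{u\}$, and $r\ge3$, so $Y\ne\emptyset$. By 3-edge-connectivity, $|\delta(Y)|=3$ and the third edges at $p,u,x_1$ all end in $Y$. In particular, $Y$ contains the two distinct vertices $x_2$ and $x_r$.

If $z\in Y$, then $V(G^*)\setminus Y$ is a proper subset of $X$ with at least six vertices, contrary to Lemma \ref{cuts}. So $Y\subsetneq X$, and $Y$ is a triangle by the same lemma. Then $x_2x_r$ is an edge, so $r=3$, and the 6-face $f$ is adjacent to a small 3-face. This contradicts Lemma \ref{three}.

\medskip\noindent
\textbf{Step 4:} \emph{$\nu(f)\le k-6$.}

Suppose not. The vertex $x_1$ sees $a,s,t$. If it were on a small face, the one-term sequence $x_1$ would contradict Lemma \ref{switch}. The vertex $p$ is on no small face either, since both faces at $p$ other than $f$ contain $m$. So at least $k-6$ small faces meet the path $x_2\cdots x_r$, in disjoint edges.

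This path has $k-4$ vertices, so $k\le8$. Moreover, each of $x_3,\dots,x_{r-1}$ lies on a small face. For $k=6$ there is no such vertex; for $k=7$ one of the edges is $x_2x_3$ or $x_3x_4$; and for $k=8$ the edges cover the path.

Consider the sequence $x_1,x_2,\dots,x_r$, and write $x_{r+1}=p$.
\begin{itemize}
\item $x_1$ sees $a,s,t,x_2$.
\item $x_2$ sees $s,x_3,x_4$.
\item For $3\le i\le r-1$, the vertex $x_i$ lies on a small face and sees $x_{i+1},x_{i+2}$.
\item $x_r$ sees $p,a,m$.
\end{itemize}
Every score is at least $3$, and $x_1$ has score at least $4$. If $i\ge2$ and $w(x_i)\ne0$, then $x_i$ sees one of $a,b,m,n$ that was not counted for it, so its score is at least $4$. (For $x_r$, the contributions of $a$ and $m$ to $w$ cancel.) Lemma \ref{switch} gives $w(x_1)=0$, contrary to Step 3.
\end{proof}

\subsection{A 7-face is adjacent to at most two 4-faces}\label{sec-seven}

\begin{proof}[Proof of Lemma \ref{seven}]
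Suppose that the ordinary face $v_1\cdots v_7$ is adjacent to three small 4-faces. They are disjoint, so we may label them $v_iv_{i+1}u_{i+1}u_i$ for $i=1,3,5$, as in Figure \ref{fig}. Let $H$ be the union of these four faces. The legs of the outside region are $v_7,u_1,\dots,u_6$. An edge $u_2u_3$ or $u_4u_5$ would cut off a small face, contrary to Lemma \ref{disjoint}. So $H$ is induced by Lemma \ref{induced}. By (P3),
\[
(a,b,p,q,s,t)=(v_3,v_4,v_2,v_5,u_3,u_4)
\]
induces $J_1$ in $G^2$. We color $G^2-V(H)$ and then the other seven vertices of $H$. All lower bounds on the numbers of available colors come from (P2).

At first, $v_2,v_7,u_2$ have at least $6,4,3$ available colors, and $v_7$ does not see $u_2$. By (P4), color $v_7$ and $u_2$ so that $v_2$ keeps at least five. Next color $u_1$, which sees the uncolored vertices $v_1,v_2$. Then color $v_1$, which sees $v_2,v_3,v_6$. Now $v_2$ has at least three available colors.

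The vertices $v_6,u_5,u_6$ see one another and have at least $3,3,2$ available colors. They can be colored so that the colors of $v_6$ and $u_5$ do not form a prescribed set $\{\alpha,\beta\}$. Suppose otherwise, and give $u_6$ an available color $\gamma$. Every other color available at $v_6$ extends to a coloring of all three vertices, so the set available at $v_6$ was $\{\alpha,\beta,\gamma\}$. This cannot hold for two different colors $\gamma$.

Since $H$ is induced and contains all neighbors of $v_2,v_3,v_4$, none of $v_6,u_5,u_6$ sees $v_2$ or $v_3$, and $u_6$ does not see $v_4$. Let $A$ and $B_0$ be the sets now available at $v_3$ and $v_4$, so that $|A|\ge4$ and $|B_0|\ge6$. Color $v_6,u_5,u_6$ so that the colors of $v_6,u_5$ do not form the set $B_0\setminus A$. The set $B$ left at $v_4$ then satisfies $|B|\ge4$ and $|A\cup B|\ge5$.

The remaining lists on $J_1$ satisfy the hypotheses of Lemma \ref{J1}, and in addition $|P|\ge3$. Since $G^2$ has no coloring, part (a) of that lemma gives $|U|\ge|P|+|T|\ge6$. This contradicts part (b).
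\end{proof}

\end{document}
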